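\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\CH}{{\rm CH}}
\newcommand{\tr}{{\rm tr}}
\newcommand{\Sym}{{\rm Sym}}
\newcommand{\SO}{{\rm SO}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ttt}{\mathfrak{t}}

\begin{document}
\title[Correspondences on squares of K3 surfaces]{Effective correspondences and the generalized Hodge conjecture for squares of K3 surfaces and of cubic fourfolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}\noindent
Let $S$ be a very general polarized K3 surface. We show that the generalized Hodge conjecture holds for $S\times S$ as soon as one effective self-correspondence of $S\times S$ violates an inequality of Castelnuovo--Severi type. Voisin's conjecture on zero-cycles forces such a violation. For a Lagrangian subvariety of $S^4$, we prove that the weighted square roots of three projection degrees are the sides of a triangle, and that the criterion is met when this triangle is obtuse. A similar criterion holds for cubic fourfolds.
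\end{abstract}
\maketitle

\section*{Introduction}

By a theorem of B\"ulles \cite{Bue}, the Chow motive of a K3 surface $S$ controls the motives of all smooth projective moduli spaces of stable sheaves on $S$, and of the cubic fourfolds associated with $S$. Questions about cycles on these varieties thus become questions about the powers of $S$. Two basic ones are open already for the square. The first is Voisin's conjecture \cite{V96}:
\[ z\times z'=z'\times z \ \text{ in } \CH_0(S\times S)_\QQ \quad\text{for all } z,z'\in\CH_0(S)_{\hom}. \tag{V}\]
The second is its cohomological counterpart, the generalized Hodge conjecture for $S\times S$. Both are known for special families of K3 surfaces. The second would follow from the algebraicity of the Kuga--Satake correspondence, but the proof of that statement announced in \cite{OAI} has been withdrawn, see also \cite{LS}.

This paper falls short of proving either conjecture for a new surface. What we prove is a reduction of the second conjecture to a strict inequality between intersection numbers.

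Let $T\subseteq H^2(S,\QQ)$ be the transcendental part and $r=\dim T$. We call $S$ \emph{general} if $r\geq5$ and the only Hodge endomorphisms of $T$ are the rational scalars. A very general polarized K3 surface of any degree is general. Let $\pi\in H^4(S\times S)$ be the projector onto $T$. It is an algebraic class, equal to the diagonal up to products of point and divisor classes. Write $p_{ij}\colon S^4\to S^2$ for the projections and $\pi_{ij}=p_{ij}^*\pi$. For a four-dimensional cycle $Z$ on $S^4$, let $d_{ij}(Z)$ be its degree over $S^2$ under $p_{ij}$, and put
\[ \lambda(Z)=\frac{Z\cdot(\pi_{13}\pi_{24}-\pi_{14}\pi_{23})}{r(r-1)}. \]

\begin{thm}\label{thm:main1}
Let $S$ be a general K3 surface. Each of the following statements implies the next one:
\begin{enumerate}
\item[(i)] Voisin's conjecture \emph{(V)} holds for $S$.
\item[(ii)] There is an effective four-dimensional cycle $Z$ on $S^4$ with
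\[\lambda(Z)^2>d_{12}(Z)\,d_{34}(Z).\]
\item[(iii)] The generalized Hodge conjecture holds for $S\times S$.
\end{enumerate}
If the Lefschetz standard conjecture holds for threefolds, then \emph{(iii)} implies \emph{(ii)}.
\end{thm}

For Lagrangian cycles, condition (ii) can be read off from degrees alone. Fix non-zero rational numbers $w_1,\dots,w_4$ and a non-zero holomorphic two-form $\sigma$ on $S$. An effective four-dimensional cycle $Z$ on $S^4$ is called \emph{Lagrangian} if $\sum w_i\,p_i^*\sigma$ vanishes on the smooth locus of each component. Set
\[ \ell_j=|w_1w_j|\sqrt{d_{1j}(Z)},\qquad j=2,3,4. \]

\begin{thm}\label{thm:main2}
Let $S$ be a projective K3 surface and $Z$ a Lagrangian cycle on $S^4$. Then $\ell_2,\ell_3,\ell_4$ are the sides of a possibly degenerate triangle. If $S$ is general and the triangle is obtuse, in the sense that one of the $\ell_j^2$ exceeds the sum of the other two, then the generalized Hodge conjecture holds for $S\times S$.
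\end{thm}

On the Hilbert scheme $S^{[2]}$ this takes an enumerative form.

\begin{cor}\label{cor:main3}
Let $\Gamma\subseteq S^{[2]}\times S^{[2]}$ be an irreducible fourfold which dominates both factors and on which the two pullbacks of the symplectic form agree. Let $d$ be its degree over the first factor. For general points $x,x'\in S$, let $e$ be the number of pairs $(\xi,\xi')\in\Gamma$ with $x\in\xi$ and $x'\in\xi'$. Then $e\geq d/2$. If $S$ is general and $e<d$, then the generalized Hodge conjecture holds for $S\times S$.
\end{cor}

The bound is sharp: on a Kummer surface the ratios $e/d$ are dense in the interval $[\frac12,1]$, see Example~\ref{ex:Kummer}. The criterion for cubic fourfolds is Proposition~\ref{prop:cubic}.

The idea of obtaining coniveau by applying the Hodge--Riemann relations on effective cycles is due to Voisin \cite{V10}. She used it to reduce the generalized Hodge conjecture for complete intersections of coniveau two to the bigness of a class on the variety of lines. Further links between coniveau and effective cones were found by Debarre, Jiang and Voisin \cite{DJV}. The inequality negated in (ii) is modelled on the Castelnuovo--Severi inequality for correspondences between curves. Lagrangian subvarieties in powers of hyperk\"ahler varieties are studied in \cite{V22}. For the passage from the generalized Hodge conjecture back to Chow groups, which we do not address, see \cite{V13}.

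\subsection*{Notations and Conventions}
All varieties are complex and projective. Cohomology has rational coefficients unless a Hodge type is specified. Tate twists are omitted where no confusion can arise. The subspace of classes supported in codimension at least $c$ is denoted by $N^cH^k$.

\section{Preliminaries}\label{sec:prelim}

Let $Y$ be a smooth variety of pure dimension four, not necessarily connected. By Deligne \cite[Cor.\ 8.2.8]{Del}, $N^1H^4(Y)$ is the sum of the images of the Gysin maps $g_*\colon H^2(W)\to H^4(Y)$, where $g\colon W\to Y$ runs through all morphisms from smooth threefolds. Its orthogonal complement is therefore the Hodge substructure
\[ H^4_{\tr}(Y)=\{\alpha\in H^4(Y)\mid g^*\alpha=0\text{ for all such }g\}. \]

\begin{lem}\label{lem:tr}
\begin{enumerate}
\item[(i)] Every class in $H^4_{\tr}(Y)$ is primitive, and there is a decomposition $H^4(Y)=N^1H^4(Y)\oplus H^4_{\tr}(Y)$.
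\item[(ii)] If $f\colon Y'\to Y$ is a morphism of smooth fourfolds, then $f^*H^4_{\tr}(Y)\subseteq H^4_{\tr}(Y')$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $g$ be the inclusion of a smooth hyperplane section of class $h$. For $\alpha\in H^4_{\tr}(Y)$ we have $h\cdot\alpha=g_*g^*\alpha=0$. By the Hodge--Riemann relations, the intersection form is non-degenerate on every Hodge substructure of the primitive cohomology. This gives the decomposition. For (ii), apply the definition to the composition $W\to Y'\to Y$.
\end{proof}

We treat K3 surfaces and cubic fourfolds together. Let $X$ be a K3 surface or a smooth cubic fourfold, and write $\dim X=2k+2$ with $k\in\{0,1\}$. Let $T\subseteq H^{2k+2}(X)(k)$ be the orthogonal complement of the Hodge classes. It is an irreducible Hodge structure of weight two with $h^{2,0}=1$. Denote by $(\ ,\ )$ the intersection form multiplied by $(-1)^k$. This form is negative definite on the real classes of type $(1,1)$, and we choose $\sigma\in T^{2,0}$ with $(\sigma,\bar\sigma)=1$.

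As in the introduction, $X$ is called general if $r=\dim T\geq5$ and ${\rm End}_{\rm Hdg}(T)=\QQ$. We assume this for the rest of the section. By Zarhin's theorem \cite{Zar}, the Hodge group of $T$ is then $\SO(T)$. Hence
\[ T\otimes T=\Sym^2_0T\oplus\QQ\pi\oplus{\textstyle\bigwedge^2}T \]
is the decomposition into irreducible Hodge structures, where $\Sym^2_0T$ denotes the traceless symmetric tensors.

\begin{lem}\label{lem:ghc}
The Hodge structure $\bigwedge^2T$ occurs with multiplicity one in $H^{4k+4}(X\times X)$. The generalized Hodge conjecture holds for $X\times X$ if and only if $\bigwedge^2T\subseteq N^{2k+1}H^{4k+4}(X\times X)$.
\end{lem}
\begin{proof}
Write $H^*(X)=T\oplus A$, where $A$ is spanned by Hodge classes. The classes in $A$ are algebraic and $T\subseteq N^k$. For a cubic fourfold, both facts follow from the Abel--Jacobi isomorphism with the Fano variety of lines \cite{BD}. The irreducible constituents of $H^*(X\times X)$ other than $\bigwedge^2T$ have dimension $1$, $r$ or $\frac12r(r+1)-1$. For $r\geq5$ none of these numbers equals $\frac12r(r-1)$, which proves the first claim.

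The summands $A\otimes A$ and $\QQ\pi$ are algebraic. The Hodge coniveau of $T\otimes A^{2j}$ and of $A^{2j}\otimes T$ is $k+j$, and that of $\Sym^2_0T$ is $2k$. These summands are supported in the corresponding codimension, because $T\subseteq N^k$. Only $\bigwedge^2T$ remains, and its Hodge coniveau is $2k+1$.
\end{proof}

We regard $\bigwedge^2T$ as the space of antisymmetric tensors, with the form induced from $T\otimes T$. The next lemma is where the Hodge--Riemann relations enter.

\begin{lem}\label{lem:sign}
Let $Y$ be a smooth fourfold and $\varphi\colon\bigwedge^2T\to H^4(Y)$ a morphism of Hodge structures. Assume that $\int_Y\varphi(\alpha)\varphi(\beta)=\kappa\,(\alpha,\beta)$ for all $\alpha,\beta$, with $\kappa<0$. Then the image of $\varphi$ is not primitive. In particular, it is not contained in $H^4_{\tr}(Y)$.
\end{lem}
\begin{proof}
Choose a non-zero real class $v\in T^{1,1}$ and put $\alpha=\sigma\otimes v-v\otimes\sigma$. This class has type $(3,1)$ and satisfies $(\alpha,\bar\alpha)=2(v,v)<0$. Therefore $\int_Y\varphi(\alpha)\overline{\varphi(\alpha)}>0$. For a primitive class of type $(3,1)$ on a fourfold, this integral is at most zero.
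\end{proof}

Finally, let $u_1,\dots,u_4\colon T\to H^2(Y)$ be morphisms of Hodge structures. The multilinear form
\[F(v_1,v_2,v_3,v_4)=\int_Yu_1(v_1)\,u_2(v_2)\,u_3(v_3)\,u_4(v_4)\]
is a Hodge tensor and hence invariant under $\SO(T)$. Since $r\geq5$, classical invariant theory gives unique rational numbers $c_2,c_3,c_4$ with
\begin{equation}\label{eq:1}
F=c_2\,(v_1,v_2)(v_3,v_4)+c_3\,(v_1,v_3)(v_2,v_4)+c_4\,(v_1,v_4)(v_2,v_3).
\end{equation}
Viewing $F$ as a bilinear form on $T\otimes T$, we obtain
\begin{equation}\label{eq:2}
F(\alpha,\beta)=(c_3-c_4)\,(\alpha,\beta)\qquad\text{for }\alpha,\beta\in{\textstyle\bigwedge^2}T.
\end{equation}
From $(\sigma,\sigma)=0$ and $(\sigma,\bar\sigma)=1$ we also get
\begin{equation}\label{eq:3}
F(\sigma,\sigma,\bar\sigma,\bar\sigma)=c_3+c_4,\quad
F(\sigma,\bar\sigma,\sigma,\bar\sigma)=c_2+c_4,\quad
F(\sigma,\bar\sigma,\bar\sigma,\sigma)=c_2+c_3.
\end{equation}

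\section{Effective correspondences and coniveau}\label{sec:corr}

\subsection{Squares of K3 surfaces}\label{subsec:K3}
Let $S$ be a general K3 surface and $Z$ a four-dimensional cycle on $S^4$. The form $\int_Zp_1^*v_1\cdots p_4^*v_4$ on $T$ has the shape \eqref{eq:1}, with coefficients that depend linearly on $Z$. Writing $\pi=\sum e_i\otimes e_i$ in a complex orthonormal basis of $T$, we find
\[ Z\cdot\pi_{13}\pi_{24}=rc_2+r^2c_3+rc_4,\qquad Z\cdot\pi_{14}\pi_{23}=rc_2+rc_3+r^2c_4. \]
Consequently,
\begin{equation}\label{eq:4}
\lambda(Z)=c_3-c_4.
\end{equation}
By \eqref{eq:2}, this is the scalar by which $Z$ acts on $\bigwedge^2T$ as a self-correspondence of $S\times S$.

If $Z$ is effective, we denote by $\widetilde Z$ the disjoint union of resolutions of its components, each repeated according to its multiplicity. The maps from $\widetilde Z$ induced by the projections are again called $p_i$ and $p_{ij}$.

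\begin{proof}[Proof of Theorem~\ref{thm:main1}]
Assume (i). Fix a point $o\in S$ and lift $\pi$ to the cycle obtained from the diagonal by subtracting $o\times S$, $S\times o$ and products of divisors. Then $\pi_*[x]=[x]-[o]$ for all $x\in S$. Let $\tau$ be the involution of $S\times S$ exchanging the factors, and put
\[ P=\tfrac12({\rm id}-\tau)\circ(\pi\times\pi)\in\CH^4(S^2\times S^2)_\QQ. \]
This correspondence acts as the identity on $\bigwedge^2T$, so $\lambda(P)=1$. By (V), it sends the class of every point of $S^2$ to zero. The theorem of Bloch and Srinivas \cite{BS} shows that $P$ is rationally equivalent to a cycle supported on $D\times S^2$, for some divisor $D\subseteq S^2$. As $\lambda$ is linear, some component $Z$ of this cycle has $\lambda(Z)\neq0$. Since $d_{12}(Z)=0$, statement (ii) follows.

\smallskip
Next, let $Z$ be as in (ii). For $s\in\QQ$ consider
\[ \varphi_s=s\,p_{12}^*+p_{34}^*\colon{\textstyle\bigwedge^2}T\longrightarrow H^4(\widetilde Z). \]
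By the projection formula together with \eqref{eq:2} and \eqref{eq:4}, this map multiplies the intersection form by
\[ \kappa(s)=d_{12}(Z)\,s^2+2\lambda(Z)\,s+d_{34}(Z). \]
The inequality in (ii) provides a rational number $s$ with $\kappa(s)<0$. Suppose that (iii) fails. The irreducible Hodge structure $\bigwedge^2T$ has multiplicity one in $H^4(S^2)$, so it lies in one of the two summands of Lemma~\ref{lem:tr}(i). By Lemma~\ref{lem:ghc}, it lies in $H^4_{\tr}(S^2)$. Then $\varphi_s$ takes values in $H^4_{\tr}(\widetilde Z)$ by Lemma~\ref{lem:tr}(ii). This contradicts Lemma~\ref{lem:sign}.

\smallskip
Finally, assume (iii) and the Lefschetz standard conjecture for threefolds. Now $\bigwedge^2T$ is not contained in $H^4_{\tr}(S^2)$. Hence there are a smooth connected threefold $W$ and a morphism $g\colon W\to S^2$ such that $g^*$ is injective on $\bigwedge^2T$. Let $h$ be an ample class on $W$, and let $\Theta\in\CH^2(W\times W)_\QQ$ induce the inverse of $h\colon H^2(W)\to H^4(W)$.

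The Hodge structure $V=\Theta_*g^*(\bigwedge^2T)\subseteq H^2(W)$ is irreducible of dimension greater than one, and therefore primitive. So the form $\int_Wh\,x\,y$ is non-degenerate on $V$. The cycle $Z'=(g\times g)_*\Theta$ satisfies
\[ \int_{Z'}p_{12}^*\alpha\cdot p_{34}^*\beta=\int_W\Theta_*g^*\alpha\cdot g^*\beta=\int_Wh\cdot\Theta_*g^*\alpha\cdot\Theta_*g^*\beta \]
for $\alpha,\beta\in\bigwedge^2T$. Thus $\lambda(Z')\neq0$. Since $Z'$ is supported on $g(W)\times g(W)$, one of its components has $\lambda\neq0$ and $d_{12}=0$.
\end{proof}

\begin{remark}\label{rem:H2}
The proof restricts where a cycle as in (ii) can be found. By Lemma~\ref{lem:sign}, the composition of $\varphi_s$ with an ample class is a non-zero map to $H^6(\widetilde Z)$. By hard Lefschetz, $H^2(\widetilde Z)$ then contains a copy of $\bigwedge^2T(1)$. In particular, (ii) fails for every $Z$ such that $H^2(\widetilde Z)$ is a sum of Hodge classes and copies of $T$.
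\end{remark}

\subsection{Cubic fourfolds}\label{subsec:cubic}
Suppose that a cubic fourfold $X$ is associated with a twisted K3 surface $(S,\alpha)$. B\"ulles' isomorphism of transcendental motives $\ttt(S)(1)\cong\ttt(X)$ is induced by a cycle of codimension three on $S\times X$, see \cite{Bue}. Its square maps $N^1H^4(S^2)$ to $N^3H^8(X^2)$. If $S$ is general, condition (ii) of Theorem~\ref{thm:main1} therefore also implies the generalized Hodge conjecture for $X\times X$.

In the absence of a K3 surface, the degrees have to be replaced by integrals of holomorphic forms. We use the notation of Section~\ref{sec:prelim}. A cycle $u\in\CH^{k+2}(Y\times X)_\QQ$ is a family of $k$-cycles on $X$ and induces a map $u^*\colon T\to H^2(Y)$. Put $\sigma_u=u^*\sigma\in H^{2,0}(Y)$.

\begin{prop}\label{prop:cubic}
Let $X$ be a general cubic fourfold or a general K3 surface. Assume that there are a smooth fourfold $Y$ and cycles $u,u'\in\CH^{k+2}(Y\times X)_\QQ$ with
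\[ \int_Y\sigma_u\,\sigma_{u'}\,\bar\sigma_u\,\bar\sigma_{u'}<\int_Y\sigma_u^2\,\bar\sigma_{u'}^{\,2}. \]
Then the generalized Hodge conjecture holds for $X\times X$.
\end{prop}
\begin{proof}
Apply \eqref{eq:1} with $u_1=u_3=u^*$ and $u_2=u_4=u'^*$. The form $F$ is symmetric in $v_1$ and $v_3$, so $c_2=c_4$. By \eqref{eq:3}, the two integrals are the rational numbers $c_3+c_4$ and $2c_4$. The hypothesis thus says $c_3-c_4<0$.

Let $\Gamma\in\CH^{2k+4}(Y\times X\times X)_\QQ$ be the product of the pullbacks of $u$ and $u'$. It acts by $\Gamma^*(v\otimes v')=u^*v\cdot u'^*v'$. By \eqref{eq:2} and Lemma~\ref{lem:sign}, there are a smooth threefold $W$ and a morphism $g\colon W\to Y$ such that $g^*\Gamma^*$ is non-zero on $\bigwedge^2T$.

Let $\Gamma_W$ be the pullback of $\Gamma$ to $W\times X\times X$. By duality, the image of
\[\Gamma_{W*}\colon H^2(W)\longrightarrow H^{4k+4}(X\times X)\]
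is not orthogonal to $\bigwedge^2T$. It is a Hodge substructure, so it contains $\bigwedge^2T$ by multiplicity one. The cycle $\Gamma_W$ has dimension $2k+3$. Hence the projection of its support to $X\times X$ has codimension at least $2k+1$, and we conclude by Lemma~\ref{lem:ghc}.
\end{proof}

\section{Lagrangian correspondences}\label{sec:lag}

\subsection{The triangle of a Lagrangian cycle}

\begin{proof}[Proof of Theorem~\ref{thm:main2}]
Normalize $\sigma$ by $\int_S\sigma\bar\sigma=1$ and consider the holomorphic two-forms $\eta_i=w_i\,p_i^*\sigma$ on $\widetilde Z$. They satisfy $\eta_i^2=0$ and $\eta_1+\eta_2+\eta_3+\eta_4=0$. Multiplying the last relation by $\eta_1$ gives
\begin{equation}\label{eq:5}
\eta_1\eta_2+\eta_1\eta_3+\eta_1\eta_4=0.
\end{equation}
The space $H^{4,0}(\widetilde Z)$ carries the Hermitian norm $\|\omega\|^2=\int\omega\bar\omega$, and
\[ \|\eta_i\eta_j\|^2=w_i^2w_j^2\,d_{ij}(Z)\qquad\text{for }i\neq j. \]
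Thus the three vectors in \eqref{eq:5} have lengths $\ell_2,\ell_3,\ell_4$. This proves the first assertion.

Squaring $\eta_1+\eta_2=-(\eta_3+\eta_4)$ gives $\eta_1\eta_2=\eta_3\eta_4$. In the same way, $\eta_1\eta_3=\eta_2\eta_4$ and $\eta_1\eta_4=\eta_2\eta_3$. With $w=w_1w_2w_3w_4$, the first of these identities yields
\begin{equation}\label{eq:6}
w^2\,d_{12}(Z)\,d_{34}(Z)=\ell_2^4.
\end{equation}
Now let $S$ be general. We have $\ell_2^2=\int\eta_1\eta_2\,\overline{\eta_3\eta_4}$, and similarly for the other two sides. By \eqref{eq:3},
\[ \ell_2^2=w(c_3+c_4),\qquad\ell_3^2=w(c_2+c_4),\qquad\ell_4^2=w(c_2+c_3). \]
In view of \eqref{eq:4}, this gives
\begin{equation}\label{eq:7}
w\,\lambda(Z)=\ell_4^2-\ell_3^2.
\end{equation}
Suppose that the triangle is obtuse. After permuting the last three factors of $S^4$, we may assume $\ell_4^2>\ell_2^2+\ell_3^2$. Then \eqref{eq:6} and \eqref{eq:7} show that $\lambda(Z)^2>d_{12}(Z)d_{34}(Z)$, and Theorem~\ref{thm:main1} applies.
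\end{proof}

\begin{cor}\label{cor:nondominant}
Let $S$ be general and $Z$ a Lagrangian cycle on $S^4$ with $d_{12}(Z)=0$. Then $\lambda(Z)=0$.
\end{cor}
\begin{proof}
Since $\ell_2=0$, the triangle inequality forces $\ell_3=\ell_4$. Now use \eqref{eq:7}.
\end{proof}

In particular, the cycles obtained from (V) in the proof of Theorem~\ref{thm:main1} are never Lagrangian. We do not know whether (V) implies the existence of an obtuse Lagrangian cycle.

\begin{proof}[Proof of Corollary~\ref{cor:main3}]
Let $Z\subseteq S^4$ be the closure of the set of $(x_1,x_2,x_3,x_4)$ with $x_1\neq x_2$, $x_3\neq x_4$ and $(\{x_1,x_2\},\{x_3,x_4\})\in\Gamma$. It is a Lagrangian cycle for the weights $(1,1,-1,-1)$. Counting orderings gives $d_{12}(Z)=2d$ and $d_{13}(Z)=d_{14}(Z)=e$. Pairs with $\xi$ or $\xi'$ non-reduced do not contribute to $e$, as they form a family of dimension at most three.

The sides of the triangle are therefore $\sqrt{2d},\sqrt e,\sqrt e$. The triangle inequality reads $e\geq d/2$, and the triangle is obtuse if and only if $e<d$.
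\end{proof}

\subsection{Examples}

\begin{ex}[Kummer surfaces]\label{ex:Kummer}
Let $S$ be the Kummer surface of an abelian surface $A$. For positive integers $a,b,n$ with $a^2+b^2=n^2$, consider
\[ A^2\longrightarrow A^4,\qquad(x,y)\longmapsto(nx,\ ny,\ ax+by,\ -bx+ay), \]
and let $Z_0\subseteq S^4$ be the closure of the image of the induced rational map.

The pullback of the two-form of $A$ under $(x,y)\mapsto ax+by$ equals $a^2\sigma_x+ab\,\mu+b^2\sigma_y$. Here $\sigma_x$ and $\sigma_y$ are its pullbacks from the two factors, and the form $\mu$ does not depend on $a$ and $b$. Hence $Z_0$ is Lagrangian for the weights $(1,1,-1,-1)$.

An integral $2\times2$ matrix of determinant $m\neq0$ defines an isogeny of $A^2$ of degree $m^4$. The determinants belonging to $p_{12},p_{13},p_{14}$ are $n^2,nb,na$, so
\[ (\ell_2:\ell_3:\ell_4)=(n^2:b^2:a^2). \]
Thus $\ell_2=\ell_3+\ell_4$, and the triangle inequality is an equality. The triangle is obtuse. For a general Kummer surface this recovers the known validity of the generalized Hodge conjecture for $S\times S$.

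Let $\Gamma$ be the image of $Z_0$ in $S^{[2]}\times S^{[2]}$. The cycle attached to $\Gamma$ in the proof of Corollary~\ref{cor:main3} is the orbit of $Z_0$ under the transpositions $(12)$ and $(34)$. Averaging the degrees over this orbit gives
\[ \frac ed=\frac{a^4+b^4}{(a^2+b^2)^2}. \]
Rational points are dense on the unit circle, so these ratios are dense in $[\frac12,1]$.
\end{ex}

\begin{ex}[Quartic surfaces]
For any K3 surface, the diagonal of $S^{[2]}$ has $d=e=1$. Its triangle has a right angle, so it lies exactly on the boundary of the criterion. Let now $S\subseteq\PP^3$ be a quartic without lines and $Z\subseteq S^4$ the variety of ordered line sections. The cycle $x_1+x_2+x_3+x_4$ is constant in $\CH_0(S)$ along $Z$, so $Z$ is Lagrangian for the weights $(1,1,1,1)$ by Mumford's theorem \cite{Mum}. It is invariant under all permutations of the factors, and its triangle is equilateral. We know of no obtuse Lagrangian cycle for a K3 surface of Picard rank one.
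\end{ex}

\end{document}
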